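\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\com}{\operatorname{Com}}
\newcommand{\pois}{\operatorname{Pois}}
\newcommand{\lig}{\operatorname{LieGriess}}
\newcommand{\ram}{\operatorname{Ram}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Leib}{\mathrm{Leib}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{On the Ramanujan operad and sums over paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of Chapoton's construction of the Hopf operad
  $\ram$, the Hopf cooperad $\R$ and the morphism from $\ram$ to the
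  dual of $\R$. The operad $\ram$ arises from the Poisson operad by
  freely adjoining a differential that kills the product, so that its
  properties follow from the Poisson case. The relations of $\R$ are
  cycles and sums over paths, so that one argument covers all their
  cocompositions.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The Poisson operad is dual to a family of commutative algebras
presented by an even version of the Arnold relations. In
\cite{chapoton}, Chapoton added odd generators on both sides of this
duality. He obtained an operad $\ram$, which contains the Poisson
operad and the Bessel operad of \cite{bessel}, and a family of
algebras $\R(I)$. His results (Propositions 1--8 and Lemma 2 of
\cite{chapoton}) can be collected as follows. All the definitions are
recalled below.

\begin{theorem}[Chapoton]
  The operad $\ram$ is given by a distributive law between $\com$ and
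  $\lig$. It is a Hopf operad with two differentials $D$ and $D'$.
  The algebras $\R(I)$ are finite-dimensional and form a Hopf cooperad
  with two differentials $d$ and $d'$. The assignment $E\mapsto 1^*$,
  $L\mapsto a^*$, $\Omega\mapsto b^*$ defines a morphism of Hopf
  operads $\rho:\ram\to\R^*$, which intertwines $D$ and $D'$ with the
  transposes of $d$ and $d'$.
\end{theorem}

The proof in \cite{chapoton}, which appears to be the only one in the
literature, tests each structure against each relation. Here most of
these computations are replaced by two observations.

First, the relations of $\ram$ are the Poisson relations and their
images under $D'$. If $D'$ is introduced at the outset, then the
distributive law, the coproduct and the map $\rho$ all come from the
Poisson case by differentiation. The mixed relation between $L$ and
$\Omega$ is never expanded, and the results of \cite{bessel} are not
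needed.

Second, the relations of $\R$ with three, six and twelve terms have the
same form: a word in two letters is read along all the orderings of a
set. The ideal of relations is generated by all cycles and all such
sums with at most three letters. This family is plainly stable under
the differentials, and cocomposition only replaces a word by a subword.

\smallskip

Two short steps keep the ideas of \cite{chapoton}. Lemma~\ref{cycles}
below condenses the argument of his Lemma 1, and the two identities in
Lemma~\ref{paths} are an explicit form of the double count in his
Lemma 3. The proof of the distributive law adapts the classical
construction of the Poisson bracket on the symmetric algebra of a Lie
algebra. The closest later work is that of Bershtein, Dotsenko and
Khoroshkin \cite{bdk} on the even analogue of $\ram$, where the mixed
relations arise by polarisation; it includes the Poisson part of $\rho$.
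Khoroshkin \cite{khoroshkin} treats a single bracket of higher arity,
and checks the coproduct by direct expansion.

The dimensions of $\ram$ conjectured in \cite{chapoton} were obtained
by Dotsenko and Khoroshkin \cite{dk}. Chapoton also conjectured that
$\rho$ is an isomorphism. That conjecture is not part of the theorem
and is not settled here.

\smallskip

The first section fixes conventions. The second deals with $\ram$, and
the third with $\R$ and $\rho$.

\section{Operads and derivations}

Vector spaces are over $\CC$ and bigraded. The first degree, written
$|x|$, governs the Koszul signs. The second is called the weight.
Operads are indexed by non-empty finite sets, with compositions
$\circ_\star:\QQ(I\sqcup\{\star\})\otimes\QQ(J)\to\QQ(I\sqcup J)$. A
Hopf operad is an operad of coalgebras and a Hopf cooperad is a
cooperad of algebras. Their differentials are required to respect both
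structures. The dual of a Hopf cooperad with finite-dimensional
components is a Hopf operad.

A derivation along a morphism of operads $f$ is an equivariant linear
map $\delta$ such that
\[
  \delta(x\circ_\star y)=\delta(x)\circ_\star f(y)
  +(-1)^{|\delta||x|}f(x)\circ_\star\delta(y).
\]
Composing $f$ with a derivation, on either side, gives such a map. Two
morphisms, or two derivations along the same morphism, are equal as
soon as they agree on generators. The same holds for algebras.

Two classical facts are used. The tensor product of two Poisson
algebras is a Poisson algebra. In terms of the product $E$ and the
bracket $L$, this says that
\begin{equation}\label{poishopf}
  E\mapsto E\otimes E,\qquad L\mapsto E\otimes L+L\otimes E
\end{equation}
defines a morphism of operads $\pois\to\pois\otimes\pois$. Also, a
homogeneous antisymmetric operation $V\otimes V\to V$ extends uniquely
to an antisymmetric operation on the non-unital symmetric algebra
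$S^+(V)$ which is a derivation in each argument.

\section{The operad $\ram$}

In this section, the properties of $\ram$ are deduced from those of the
Poisson operad.

\subsection{Generators and relations}

Let $\FF$ be the free operad on a symmetric generator $E_{i,j}$ of
degree $(0,0)$ and two antisymmetric generators $L_{i,j}$ and
$\Omega_{i,j}$ of degrees $(0,1)$ and $(1,1)$. The operad $\ram$ is the
quotient of $\FF$ by the three relations of the Poisson operad $\pois$,
\begin{align*}
  \As&=E_{i,\star}\circ_\star E_{j,k}-E_{j,\star}\circ_\star E_{k,i},\\
  \Leib&=L_{i,\star}\circ_\star E_{j,k}-E_{j,\star}\circ_\star L_{i,k}
         -E_{k,\star}\circ_\star L_{i,j},\\
  \Jac&=\sum_{cycl}L_{i,\star}\circ_\star L_{j,k},
\end{align*}
and by the two further relations
\begin{gather}
  \Omega_{i,\star}\circ_\star E_{j,k}-E_{j,\star}\circ_\star\Omega_{i,k}
  -E_{k,\star}\circ_\star\Omega_{i,j},\label{oddleib}\\
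  \sum_{cycl}\bigl(\Omega_{i,\star}\circ_\star L_{j,k}
  +L_{i,\star}\circ_\star\Omega_{j,k}\bigr).\label{mixed}
\end{gather}
The sums run over the cyclic permutations of $i,j,k$.

The operad $\com$ is presented by $E$ and $\As$. The operad $\lig$ is
presented by $L,\Omega$ with the relations $\Jac$ and \eqref{mixed},
and the Bessel operad by $E,\Omega$ with the relations $\As$ and
\eqref{oddleib}. Setting $\Omega=0$ or $L=0$ shows that the Poisson and
Bessel operads are retracts of $\ram$, and hence suboperads.

\subsection{Differentials}

Define derivations $D$ and $D'$ of $\FF$ by $D\Omega=L$ and
$D'L=\Omega$, all other values on generators being zero. Then
$D^2=D'^2=0$ and, as noted in \cite{chapoton}, $DD'+D'D$ is
multiplication by the weight. Indeed, these are equalities of
derivations which hold on generators. The basic observation is that
\[
  D'\As=0,\qquad D'\Leib=\eqref{oddleib},\qquad D'\Jac=\eqref{mixed}.
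\]
Thus the ideal defining $\ram$ is generated by the elements $r$ and
$D'r$, where $r$ is a Poisson relation.

\begin{prop}
  The derivations $D$ and $D'$ descend to $\ram$.
\end{prop}

\begin{proof}
  The map $D'$ sends $r$ to $D'r$ and $D'r$ to $0$. Since $r$ does not
  involve $\Omega$, one has $Dr=0$. Hence $DD'r=(DD'+D'D)r$ is a
  multiple of $r$.
\end{proof}

\begin{lemma}\label{extension}
  Let $\QQ$ be an operad with a derivation $\partial$ of degree $(1,0)$
  and square zero. Every morphism $f:\pois\to\QQ$ with
  $\partial f(E)=0$ extends to a morphism $f:\ram\to\QQ$ such that
  $fD'=\partial f$.
\end{lemma}

\begin{proof}
  Define $f$ on $\FF$ by putting $f(\Omega)=\partial f(L)$. Then
  $fD'=\partial f$ on generators, and so on $\FF$. For a Poisson
  relation $r$, one has $f(r)=0$ and $f(D'r)=\partial f(r)=0$.
\end{proof}

\subsection{The distributive law}

The rules $\Leib$ and \eqref{oddleib} define a distributive law exactly
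when the map $p:\com\circ\lig\to\ram$ given by composition is
bijective; see \cite{markl} or \cite[\S8.6]{lv} for this notion.

\begin{prop}
  The map $p$ is bijective.
\end{prop}

\begin{proof}
  The two rules move every product outside the brackets, so $p$ is
  onto.

  Let $\BB$ be the quotient of $\FF$ by $\As$, $\Leib$ and $D'\Leib$
  only. The derivation $D'$ acts on $\BB$. For even elements $x,y$ of a
  $\BB$-algebra, the operator
  \[
    \Jac(x,y,-)=[L(x,-),L(y,-)]-L(L(x,y),-)
  \]
  is a derivation of the product, because a commutator of derivations
  is a derivation. In a free algebra, this gives the identity
  \[
    \Jac_{i,j,\star}\circ_\star E_{k,\ell}
    =E_{k,\star}\circ_\star\Jac_{i,j,\ell}
    +E_{\ell,\star}\circ_\star\Jac_{i,j,k}
  \]
  of $\BB$. Applying $D'$ gives the same identity for $D'\Jac$. By
  cyclic symmetry, $\Jac$ and $D'\Jac$ act on every $\BB$-algebra as
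  derivations in each argument.

  Let $V$ be the free $\lig$-algebra on generators $(x_i)_{i\in I}$ of
  degree zero. Extending $L$ and $\Omega$ as derivations in each
  argument makes $S^+(V)$ a $\BB$-algebra. The operations $\Jac$ and
  $D'\Jac$ vanish on $V$, hence on $S^+(V)$, which is therefore a
  $\ram$-algebra. Its multilinear part is $(\com\circ\lig)(I)$, and
  evaluation of $\ram(I)$ at $(x_i)_{i\in I}$ is a left inverse of $p$.
\end{proof}

\subsection{The coproduct}

\begin{prop}
  The formulas \eqref{poishopf} and
  $\Omega\mapsto E\otimes\Omega+\Omega\otimes E$ define a coproduct
  $\Delta$ which makes $\ram$ a Hopf operad. Both $D$ and $D'$ are
  coderivations.
\end{prop}

\begin{proof}
  Apply Lemma~\ref{extension} to the morphism
  $\pois\to\ram\otimes\ram$ given by \eqref{poishopf}, with
  $\partial=D'\otimes1+1\otimes D'$. This yields $\Delta$, with the
  stated value on $\Omega$, and shows that $D'$ is a coderivation. The
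  counit is the projection onto the weight zero part $\com$.
  Coassociativity, the counit axiom and the equality
  $\Delta D=(D\otimes1+1\otimes D)\Delta$ hold on generators, since $E$
  is group-like and $L,\Omega$ are primitive. So they hold everywhere.
\end{proof}

\section{The cooperad $\R$}

In this section, the relations of $\R$ are put in a uniform shape, from
which the rest of the theorem is read off.

\subsection{Cycles and path sums}

Let $\G(I)$ be the free unital graded-commutative algebra on elements
$a_{i,j}=-a_{j,i}$ of degree $(0,1)$ and $b_{i,j}=-b_{j,i}$ of degree
$(1,1)$, for $i\neq j$ in $I$. A monomial is viewed as a graph on $I$
with edges marked $a$ or $b$. For a word $w=w_1\cdots w_n$ in the
letters $a$ and $b$, with $n\geq1$, put
\[
  w(i_0,\dots,i_n)=(w_1)_{i_0,i_1}(w_2)_{i_1,i_2}\cdots
  (w_n)_{i_{n-1},i_n}.
\]
This monomial is a \emph{path} if the indices are distinct. It is a
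\emph{cycle} if $n\geq2$, $i_0=i_n$ and $i_1,\dots,i_n$ are distinct.
For a subset $K\subseteq I$ with $n+1$ elements, the \emph{path sum} is
\[
  P_w(K)=\sum w(i_0,\dots,i_n),
\]
where the sum runs over all the orderings of $K$. In each case $n$ is
called the length. The set $K$ is often omitted.

If $w$ contains $m$ letters $b$ and $\bar w$ is the reversed word, then
\begin{equation}\label{reversal}
  \bar w(i_n,\dots,i_0)=(-1)^{n+m(m-1)/2}\,w(i_0,\dots,i_n).
\end{equation}
Hence $P_{\bar w}=\pm P_w$, and in $\G(I)$ one has
\begin{equation}\label{trivial}
  P_a=P_b=P_{bb}=P_{aaa}=P_{aba}=0.
\end{equation}

The algebra $\R(I)$ is the quotient of $\G(I)$ by the squares
$a_{i,j}^2$, the cycles with at most one letter $a$, and the path sums
\[
  P_{aa},\qquad P_{ab},\qquad P_{bab},\qquad P_{bbb}.
\]
This is the presentation of \cite[\S3.1]{chapoton}. Indeed, by
\eqref{reversal},
\begin{equation}\label{arnold}
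  P_{aa}=2\sum_{cycl}a_{i,j}a_{j,k},\qquad
  P_{ab}=\sum_{cycl}(a_{i,j}b_{j,k}+b_{i,j}a_{j,k}),
\end{equation}
and $P_{bab}$, $P_{bbb}$ are twice the two twelve-term relations, which
are the same sums taken over orderings up to reversal.

Let $d$ and $d'$ be the derivations of $\G(I)$ with
$da_{i,j}=b_{i,j}$, $d'b_{i,j}=a_{i,j}$ and $db_{i,j}=d'a_{i,j}=0$.
Both have square zero.

\begin{lemma}\label{cycles}
  Every cycle vanishes in $\R(I)$.
\end{lemma}

\begin{proof}
  Cycles of length $2$ are relations. Let $i,j,k$ be consecutive
  vertices of a longer cycle, and let $u$ be the product of its edges
  other than $ij$ and $jk$. By induction on the length,
  $a_{k,i}u=b_{k,i}u=0$. Multiplying \eqref{arnold} by $u$ therefore
  gives
  \[
    a_{i,j}a_{j,k}u=0,\qquad a_{i,j}b_{j,k}u=-b_{i,j}a_{j,k}u.
  \]
  If a cycle has at least two letters $a$, the second equality slides
  one of them up to the next, and the first equality gives zero. The
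  other cycles are relations.
\end{proof}

\begin{lemma}\label{paths}
  Every path sum of length at most $3$ vanishes in $\R(I)$.
\end{lemma}

\begin{proof}
  Up to reversal, the only words not covered by \eqref{trivial} or by
  the relations are $aab$ and $abb$. Let $M$ be the ideal of $\G(I)$
  generated by the sums $P_{aa}$ and $P_{ab}$. Write $K=\{1,2,3,4\}$,
  let $\Sym$ be the sum over the $24$ permutations of $K$, and put
  $U=\Sym(a_{1,3}a_{3,2}b_{3,4})$. Sorting the six orderings of
  $\{1,2,3\}$ according to whether $3$ comes first, second or last
  gives
  \begin{align*}
    \Sym\bigl(P_{aa}(\{1,2,3\})\,b_{3,4}\bigr)
      &=\phantom{-}2P_{aab}+2U+2P_{aab},\\
    \Sym\bigl(P_{ab}(\{1,2,3\})\,a_{3,4}\bigr)
      &=-2P_{aab}+2U+2P_{aba}.
  \end{align*}
  The difference is $6P_{aab}$, so $P_{aab}\in M$. Since
  $dP_{aa}=2P_{ab}$ and $dP_{ab}=P_{bb}=0$, the ideal $M$ is stable
  under $d$. So it contains $dP_{aab}=P_{bab}+P_{abb}$, and $P_{abb}$
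  vanishes in $\R(I)$ as well.
\end{proof}

As $-a_{i,j}^2$ is a cycle, the two lemmas say that \emph{$\R(I)$ is the
quotient of $\G(I)$ by all cycles and all path sums of length at
most $3$}.

\begin{prop}
  The algebra $\R(I)$ is finite-dimensional, with weights between $0$
  and $|I|-1$. The derivations $d$ and $d'$ descend to $\R(I)$.
\end{prop}

\begin{proof}
  A graph on $I$ with at least $|I|$ edges contains a cycle, which
  proves the first claim. Each of $d$ and $d'$ changes one letter of a
  word at a time, with a sign independent of the indices. So it sends
  cycles to combinations of cycles, and path sums to combinations of
  path sums of the same length.
\end{proof}

\subsection{Cocomposition}

Given disjoint sets $I$ and $J$, put $\bar\imath=i$ for $i\in I$ and
$\bar\imath=\star$ for $i\in J$. For a letter $c\in\{a,b\}$, set
\[
  \Theta^\star_{I,J}(c_{i,j})=
  \begin{cases}
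    1\otimes c_{i,j}&\text{if }i,j\in J,\\
    c_{\bar\imath,\bar\jmath}\otimes1&\text{otherwise.}
  \end{cases}
\]

\begin{prop}
  This defines morphisms of algebras
  $\R(I\sqcup J)\to\R(I\sqcup\{\star\})\otimes\R(J)$, which commute
  with $d$ and $d'$ and make $\R$ a Hopf cooperad.
\end{prop}

\begin{proof}
  The formula defines a morphism of algebras $\Theta$ from
  $\G(I\sqcup J)$ to $\R(I\sqcup\{\star\})\otimes\R(J)$. If a path or a
  cycle leaves $J$ and later returns to $J$, its image is zero, because
  the left factor contains a cycle through $\star$. This applies to
  every cycle that meets both $I$ and $J$. Any other cycle is sent to a
  cycle in one of the factors. So $\Theta$ kills all cycles.

  Consider a path sum $P_w(K)$ of length at most $3$. If
  $|K\cap J|\leq1$, its image is $P_w(\bar K)\otimes1=0$. Otherwise,
  only the orderings in which $K\cap J$ is a consecutive block can
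  contribute. Group together those which differ by a permutation of
  this block. Within a group, the left factor $u$, the Koszul sign and
  the subword $v$ of $w$ read along the block are all constant. The
  group therefore contributes
  \[
    \pm\,u\otimes P_v(K\cap J),
  \]
  which is zero by Lemma~\ref{paths}. Hence $\Theta$ descends to
  $\R(I\sqcup J)$.

  The remaining claims need only be checked on generators. The map
  $\Theta$ commutes with $d$ and $d'$, because it acts on indices and
  they act on letters. Equivariance and the counit axiom are immediate,
  with $\R(\{i\})=\CC$. Each coassociativity axiom compares the two
  orders of collapsing two subsets, nested or disjoint. In either
  order, $c_{i,j}$ goes to the tensor factor of the innermost subset
  containing both $i$ and $j$, or to the outer factor if there is none,
  and $i,j$ are replaced by their images in the index set of that
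  factor.
\end{proof}

\subsection{The morphism $\rho$}

The dual $\R^*$ is now a Hopf operad. There are no relations in weights
$0$ and $1$, so the elements $1,a_{i,j},b_{i,j}$ have dual elements
$1^*,a^*_{i,j},b^*_{i,j}$. Define the transposed differentials by
\[
  \langle x,d^*\phi\rangle=(-1)^{|x|}\langle dx,\phi\rangle,\qquad
  \langle x,d'^*\phi\rangle=-(-1)^{|x|}\langle d'x,\phi\rangle.
\]
They are derivations of $\R^*$ of square zero. The overall signs are
chosen so that $d^*b^*_{i,j}=a^*_{i,j}$ and $d'^*a^*_{i,j}=b^*_{i,j}$.
Their other values on $1^*,a^*_{i,j},b^*_{i,j}$ are zero.

\begin{prop}
  There is a morphism of Hopf operads $\rho:\ram\to\R^*$ with
  \[
    \rho(E_{i,j})=1^*,\qquad\rho(L_{i,j})=a^*_{i,j},\qquad
    \rho(\Omega_{i,j})=b^*_{i,j}.
  \]
  It satisfies $\rho D=d^*\rho$ and $\rho D'=d'^*\rho$.
\end{prop}

\begin{proof}
  The map $\Theta^\star_{\{i\},\{j,k\}}$ sends $a_{i,j}$ and $a_{i,k}$
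  to $a_{i,\star}\otimes1$, and $a_{j,k}$ to $1\otimes a_{j,k}$. Hence
  \[
    1^*\circ_\star1^*=1^*,\qquad
    1^*\circ_\star a^*_{j,k}=a^*_{j,k},\qquad
    a^*_{i,\star}\circ_\star1^*=a^*_{i,j}+a^*_{i,k},
  \]
  so $1^*$ and $a^*$ satisfy $\As$ and $\Leib$. The component of degree
  $(0,2)$ of $\R(\{i,j,k\})$ is spanned by $a_{i,j}a_{j,k}$,
  $a_{j,k}a_{k,i}$ and $a_{k,i}a_{i,j}$. On these, the form
  $a^*_{i,\star}\circ_\star a^*_{j,k}$ takes the values $1$, $-1$ and
  $0$. Its cyclic sum is therefore zero, which is $\Jac$.

  This gives a morphism $\pois\to\R^*$. Lemma~\ref{extension}, with
  $\partial=d'^*$, extends it to a morphism $\rho$ such that
  $\rho D'=d'^*\rho$, and in particular
  $\rho(\Omega_{i,j})=b^*_{i,j}$. The equality $\rho D=d^*\rho$ holds
  on generators, hence everywhere.

  Finally, $\R(\{i,j\})$ has basis $1,a_{i,j},b_{i,j}$, and any product
  of two generators in it is zero. So $1^*$ is group-like and
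  $a^*_{i,j},b^*_{i,j}$ are primitive. Thus $\rho$ respects the
  coproduct and the counit on generators, hence everywhere.
\end{proof}

This completes the proof of the theorem.

\begin{thebibliography}{9}

\bibitem{bdk}
\textbf{M Bershtein}, \textbf{V Dotsenko}, \textbf{A Khoroshkin},
\emph{Quadratic algebras related to the bi-Hamiltonian operad},
Int. Math. Res. Not. (2007), \texttt{arXiv:math/0607289}

\bibitem{bessel}
\textbf{F Chapoton}, \emph{A Hopf operad of forests of binary trees and
related finite-dimensional algebras}, \texttt{arXiv:math/0209038}

\bibitem{chapoton}
\textbf{F Chapoton}, \emph{On a Hopf operad containing the Poisson
operad}, Algebr. Geom. Topol. 3 (2003) 1257--1273

\bibitem{dk}
\textbf{V Dotsenko}, \textbf{A Khoroshkin}, \emph{Gr\"obner bases for
operads}, Duke Math. J. 153 (2010) 363--396

\bibitem{khoroshkin}
\textbf{A Khoroshkin}, \emph{Quadratic algebras arising from Hopf
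operads generated by a single element}, \texttt{arXiv:1907.05573}

\bibitem{lv}
\textbf{J-L Loday}, \textbf{B Vallette}, \emph{Algebraic operads},
Grundlehren Math. Wiss. 346, Springer (2012)

\bibitem{markl}
\textbf{M Markl}, \emph{Distributive laws and Koszulness}, Ann. Inst.
Fourier (Grenoble) 46 (1996) 307--323

\end{thebibliography}
\end{document}
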